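\documentclass[reqno]{amsart}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{Theorem}{section}
\numberwithin{equation}{section}
\DeclareMathOperator{\idem}{idem}
\allowdisplaybreaks

\begin{document}

\title[Slater's transformations by partial fractions]
{Slater's transformations for bilateral basic hypergeometric series
by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification:} Primary 33D15.\\\indent
{\em Keywords and phrases:} bilateral basic hypergeometric series,
Slater's transformations, well-poised series, partial fractions,
Chu--Gasper--Karlsson--Minton-type transformations.}

\begin{abstract}
We prove Slater's general $_r\psi_r$ transformation by expanding one
rational function in partial fractions and letting its degree tend to
infinity. Slater's well-poised and very-well-poised $_{2r}\psi_{2r}$
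transformations, and Schlosser's extensions of
Chu--Gasper--Karlsson--Minton-type, follow by specialization. The proof
uses no summation theorem, no induction on the order of the series, and
no complex analysis.
\end{abstract}

\maketitle

\section{Introduction}

Few bilateral basic hypergeometric series can be summed in closed form.
The best known examples are Ramanujan's $_1\psi_1$ and Bailey's
$_6\psi_6$. For series of higher order one has linear relations instead.
Building on work of Sears~\cite{sears}, Slater~\cite{slatertf} expanded a
general $_r\psi_r$ series in $r$ series of the same kind, with $r$ free
parameters. She gave similar expansions for well-poised and
very-well-poised $_{2r}\psi_{2r}$ series. These formulae contain many of
the classical bilateral transformations; see \cite[Ch.~5]{gr}.

Several proofs are known. Slater gave a second one by contour
integration (see~\cite{slater}). Schlosser~\cite{sch} obtained the cases
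with unilateral right sides by two inductions, which rest on the
$_1\psi_1$ and $_6\psi_6$ summations and on the nonterminating
$_3\phi_2$ and $_8\phi_7$ summations. He recovered the free parameters
by repeated analytic continuation, and two further inductions gave him
extensions of Chu--Gasper--Karlsson--Minton-type. The simplest proofs we
know of use function theory. Ito and Sanada~\cite{is} show that the
normalized series is holomorphic in an auxiliary variable and lies in a
finite-dimensional space of theta functions, in which they interpolate.
For the $_r\psi_r$ series this point of view goes back to
Mimachi~\cite{mim89}; a recent account is in Bradley-Thrush~\cite{bt}.
More recently, Mimachi~\cite{mim24} proved Slater's transformations from
the residue theorem alone.

In this article we show that Slater's formulae are limits of a finite
algebraic identity, \eqref{finite} below. It is the partial fraction
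expansion of a rational function, evaluated at the origin. Its left side
is a truncation of the sum to be computed, and its right side is a
difference of two $N$-th powers. Slater's two convergence conditions say
exactly that these powers tend to zero. There are no contours to choose,
no infinite products to estimate along them, and no spaces of theta
functions. The only analytic tool is dominated convergence for series
(Tannery's theorem), with an immediate bound. Moreover, the argument is
needed only once, because the well-poised transformations are special
cases of the general one.

The closest earlier proofs are those by residues. Our rational function
truncates a quotient of infinite products of the kind used in such
proofs, and \eqref{finite} is a finite counterpart of the vanishing of a
sum of residues. (For \cite{mim24} we rely on its abstract.) The
normalized forms in which we state Theorems~\ref{main} and \ref{wp} are
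known: see \cite{is}, and Ito and Noumi~\cite{in16},\cite{in18}, who
also allow polynomial weights. Partial fractions were applied to
bilateral series of Karlsson--Minton type by
Chu~\cite{chubs},\cite{chuwp}. Passing from finite sums to bilateral
series by Tannery's theorem is a method of Cauchy; see
\cite{cf},\cite{js}. What we add is the derivation through
\eqref{finite}, which we have not found in the literature.

Section~\ref{secnot} fixes the notation. Section~\ref{secgen} contains
the partial fraction argument and the general $_r\psi_r$ transformation.
We specialize it to well-poised series in Section~\ref{secwp}, and to
series of Chu--Gasper--Karlsson--Minton-type in Section~\ref{seckm}.

\section{Background and notation}\label{secnot}

We fix $q$ with $0<|q|<1$ and follow \cite{gr}, omitting the base from
the $q$-shifted factorials. Thus $(x)_\infty=\prod_{i\ge0}(1-xq^i)$,
$(x)_n=(x)_\infty/(xq^n)_\infty$ for $n\in\mathbb Z$, and
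$(x_1,\dots,x_k)_n=(x_1)_n\cdots(x_k)_n$. An expression such as $q/ax$
means $q/(ax)$. We write
\[
{}_r\psi_r\!\left[\begin{matrix}a_1,\dots,a_r\\b_1,\dots,b_r\end{matrix}
;q,z\right]=\sum_{n=-\infty}^{\infty}
\frac{(a_1,\dots,a_r)_n}{(b_1,\dots,b_r)_n}z^n .
\]
This series is {\em well-defined} if no $a_j$ lies in $\{q,q^2,\dots\}$
and no $b_j$ lies in $\{1,q^{-1},\dots\}$. If $b_r=q$, the terms with
$n<0$ vanish and it is an $_r\phi_{r-1}$ series. The notation
``$+\idem(c_1;c_2,\dots,c_r)$'' tells us to add the $r-1$ copies of the
preceding term in which $c_1$ is exchanged with $c_2,\dots,c_r$ in turn.

Let $\theta(x)=(x,q/x)_\infty$. We call $x$ and $y$ {\em congruent} if
$x/y$ is an integer power of $q$, that is, if $\theta(x/y)=0$. For
integers $l,m,n$, the definitions give
\begin{gather}
(x)_{m+n}=(x)_m(xq^m)_n,\qquad
\frac{(x)_{-n}}{(y)_{-n}}=\frac{(q/y)_n}{(q/x)_n}\Big(\frac yx\Big)^n,
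\label{poch}\\
\theta(q/x)=\theta(x),\qquad \theta(1/x)=-\frac{\theta(x)}x,\qquad
\theta(xq^{-l})=(-x)^lq^{-l(l+1)/2}\theta(x).\label{theta}
\end{gather}
We use no other facts about these products.

In each transformation we assume that the series are well-defined and
that no denominator vanishes. Under the stated inequalities the series
converge locally uniformly in the parameters, by the ratio test. Both
sides are therefore continuous, and it suffices to treat generic values
of the parameters.

\section{Slater's general $_r\psi_r$ transformation}\label{secgen}

Let $A=a_1\cdots a_r/c_1\cdots c_r$ and $B=b_1\cdots b_r/a_1\cdots a_r$.
Slater's transformation (\cite[Eq.~(5.4.3)]{gr},
\cite[Eq.~(7.16)]{sch}) states that, for $|B|<|z|<1$,
\begin{equation}\label{slater}
{}_r\psi_r\!\left[\begin{matrix}a_1,\dots,a_r\\b_1,\dots,b_r\end{matrix}
;q,z\right]
=\Gamma\;{}_r\psi_r\!\left[\begin{matrix}a_1q/c_1,\dots,a_rq/c_1\\
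b_1q/c_1,\dots,b_rq/c_1\end{matrix};q,z\right]
+\idem(c_1;c_2,\dots,c_r),
\end{equation}
where
\[
\Gamma=\frac{\theta(Ac_1z)}{\theta(1/Az)}
\prod_{j=2}^r\frac{\theta(c_j)}{\theta(c_1/c_j)}
\prod_{j=1}^r\frac{(b_jq/c_1,c_1/a_j)_\infty}{(b_j,q/a_j)_\infty}.
\]

We prove it in a form that treats all $r+1$ series alike and allows a
weight. For a Laurent polynomial $P$, put
\[
t_n(x)=\frac{(a_1x,\dots,a_rx)_n}{(b_1x,\dots,b_rx)_n}z^n,\qquad
\Psi(x)=\prod_{j=1}^r(b_jx,q/a_jx)_\infty
\sum_{n=-\infty}^\infty P(xq^n)\,t_n(x).
\]

\begin{Theorem}[Slater's transformation in symmetric form]\label{main}
Let $x_0,\dots,x_r$ be nonzero, pairwise incongruent points at which the
series is well-defined, and let
$\lambda=1/(a_1\cdots a_r\,x_0\cdots x_r\,z)$. Suppose that
$|B|<|zq^l|<1$ for each power $x^l$ occurring in $P$. Then
\begin{equation}\label{sym}
\sum_{k=0}^r\frac{\theta(\lambda x_k)\,\Psi(x_k)}
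{\prod_{j\ne k}\theta(x_k/x_j)}=0 .
\end{equation}
\end{Theorem}

\begin{proof}
First let $P=1$. Put $a_0=b_0=\lambda$, so that
$\prod_{j=0}^ra_jx_j=1/z$ and $\prod_{j=0}^rb_jx_j=B/z$. For $M,N\ge0$
consider the rational function
\[
R_{M,N}(x)=\prod_{j=0}^r
\frac{(b_jx)_M\,(q/a_jx)_N}{(x/x_j)_M\,(qx_j/x)_N}.
\]
For $N\ge1$, cancelling common factors gives
\[
\frac{R_{M,N}(qx)}{R_{M+1,N-1}(x)}
=\prod_{j=0}^r\frac{(1-1/a_jx)(1-x/x_j)}{(1-b_jx)(1-x_j/x)}=t_1(x).
\]
Since $t_{n+1}(x)=t_1(x)\,t_n(qx)$ for all integers $n$, iteration yields
\begin{equation}\label{shift}
R_{N,N}(xq^n)=t_n(x)\,R_{N+n,N-n}(x)\qquad(|n|\le N).
\end{equation}

The function $R_{N,N}$ takes the value $z^N$ at $0$ and the value
$(B/z)^N$ at $\infty$. Its poles are simple and lie among the distinct
points $x_kq^n$ with $0\le k\le r$ and $-N<n\le N$. Its partial fraction
expansion is therefore
\[
R_{N,N}(x)=(B/z)^N+\sum_{k=0}^r\sum_{n=1-N}^N
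\frac{\rho_{k,n}}{1-x/x_kq^n},
\]
where $\rho_{k,n}$ is the value of $(1-x/x_k)R_{N,N}(xq^n)$ at $x=x_k$.
By \eqref{shift}, $\rho_{k,n}=C_k(N+n,N-n)\,t_n(x_k)$, with
\[
C_k(M,N)=\frac{\prod_{j=0}^r(b_jx_k)_M\,(q/a_jx_k)_N}
{(q)_{M-1}\,(q)_N\prod_{j\ne k}(x_k/x_j)_M\,(qx_j/x_k)_N}
\qquad(M\ge1,\ N\ge0).
\]
Setting $x=0$ in the expansion, we obtain
\begin{equation}\label{finite}
\sum_{k=0}^r\sum_{n=1-N}^NC_k(N+n,N-n)\,t_n(x_k)=z^N-(B/z)^N .
\end{equation}

Now let $N\to\infty$. The right side tends to $0$. The coefficient
$C_k(M,N)$ is a convergent sequence in $M$ times a convergent sequence
in $N$, so it is bounded. Also $\sum_n|t_n(x_k)|<\infty$, since the
ratio of successive terms tends to $z$ at one end and to $B/z$ at the
other. By dominated convergence we may pass to the limit term by term.
For each fixed $n$,
\[
C_k(N+n,N-n)\longrightarrow
\frac{\theta(\lambda x_k)\prod_{j=1}^r(b_jx_k,q/a_jx_k)_\infty}
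{(q)_\infty^2\prod_{j\ne k}\theta(x_k/x_j)},
\]
and this gives \eqref{sym} for $P=1$.

For $P=x^l$, apply this case with $zq^l$ in place of $z$. Then
$t_n(x_k)$ is multiplied by $q^{ln}$. By \eqref{theta},
$\theta(\lambda x_k)$ is multiplied by $x_k^l$ times a nonzero constant
independent of $k$. Together these factors make up $P(x_kq^n)$. The
general case follows by linearity.
\end{proof}

To obtain \eqref{slater}, take $x_0=1$ and $x_k=q/c_k$ for
$1\le k\le r$, so that $\lambda=q^{-r}/Az$. When we solve \eqref{sym}
for $\Psi(1)$, the coefficient of $\Psi(x_1)$ is
\[
\frac{\theta(\lambda x_1)}{\theta(\lambda)}\cdot
\frac{-\theta(1/x_1)}{\theta(x_1)}\cdot
\prod_{j=2}^r\frac{\theta(c_j/q)}{\theta(c_j/c_1)}
=\frac{x_1^r\,\theta(Ac_1z)}{\theta(1/Az)}\cdot\frac1{x_1}\cdot
\prod_{j=2}^r\frac{\theta(c_j)}{x_1\theta(c_1/c_j)},
\]
by \eqref{theta}. The powers of $x_1$ cancel. Hence
\begin{equation}\label{weighted}
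\sum_{n=-\infty}^\infty P(q^n)\,t_n(1)
=\Gamma\sum_{n=-\infty}^\infty P(q^{1+n}/c_1)\,t_n(q/c_1)
+\idem(c_1;c_2,\dots,c_r),
\end{equation}
and the case $P=1$ is \eqref{slater}.

If $c_k=a_kq$ for all $k$, the series on the right of \eqref{slater} have
only terms with $n\le0$. Reversing them by \eqref{poch} and simplifying
$\Gamma$ by \eqref{theta}, we get \cite[Eq.~(7.1)]{sch}:
\begin{multline*}
{}_r\psi_r\!\left[\begin{matrix}a_1,\dots,a_r\\b_1,\dots,b_r\end{matrix}
;q,z\right]
=\frac{\theta(a_1z)\,(q,a_2,\dots,a_r,b_1/a_1,\dots,b_r/a_1)_\infty}
{\theta(z)\,(q/a_1,a_2/a_1,\dots,a_r/a_1,b_1,\dots,b_r)_\infty}\\
\times{}_r\phi_{r-1}\!\left[\begin{matrix}a_1q/b_1,\dots,a_1q/b_r\\
a_1q/a_2,\dots,a_1q/a_r\end{matrix};q,\frac Bz\right]
+\idem(a_1;a_2,\dots,a_r).
\end{multline*}

\section{Slater's transformations for well-poised series}\label{secwp}

Let $r\ge3$ and $w=a^{r-1}q^{r-2}/b_3\cdots b_{2r}$. Slater's
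very-well-poised transformation \cite[Eq.~(5.5.2)]{gr} states that, for
$|w|<1$,
\begin{multline}\label{vwp}
{}_{2r}\psi_{2r}\!\left[\begin{matrix}q\sqrt a,-q\sqrt a,b_3,\dots,b_{2r}\\
\sqrt a,-\sqrt a,\frac{aq}{b_3},\dots,\frac{aq}{b_{2r}}\end{matrix}
;q,w\right]\\
=\Delta\;{}_{2r}\psi_{2r}\!\left[\begin{matrix}
\frac{qa_3}{\sqrt a},-\frac{qa_3}{\sqrt a},\frac{a_3b_3}a,\dots,
\frac{a_3b_{2r}}a\\[2pt]
\frac{a_3}{\sqrt a},-\frac{a_3}{\sqrt a},\frac{a_3q}{b_3},\dots,
\frac{a_3q}{b_{2r}}\end{matrix};q,w\right]+\idem(a_3;a_4,\dots,a_r),
\end{multline}
where
\[
\Delta=\frac{(aq,q/a)_\infty}{(a_3^2q/a,aq/a_3^2)_\infty}
\prod_{j=4}^r\frac{\theta(a_j)\,\theta(a_j/a)}
{\theta(a_3a_j/a)\,\theta(a_j/a_3)}
\prod_{j=3}^{2r}\frac{(a_3q/b_j,aq/a_3b_j)_\infty}{(aq/b_j,q/b_j)_\infty}.
\]

We derive it by placing the points of Theorem~\ref{main} in reciprocal
pairs. Let $d\ge2$, let $e_1,\dots,e_{2d}$ be nonzero, and put
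$w=q^{d-1}/e_1\cdots e_{2d}$. (This will become the $w$ above.) Let
$Q(x)=Q(1/x)$ be a Laurent polynomial with exponents between $-L$ and
$L$, and put
\[
V(x)=\prod_{j=1}^{2d}(qx/e_j,q/e_jx)_\infty
\sum_{n=-\infty}^\infty(1-x^2q^{2n})\,Q(xq^n)\,w^n
\prod_{j=1}^{2d}\frac{(e_jx)_n}{(qx/e_j)_n}.
\]

\begin{Theorem}[The very-well-poised case]\label{wp}
Suppose that the $2d$ points $y_1^{\pm1},\dots,y_d^{\pm1}$ are pairwise
incongruent, that the series $V(y_k)$ are well-defined, and that
$|wq^{-L}|<1$. Then
\begin{equation}\label{wpsym}
\frac{V(y_1)}{\theta(y_1^2)}=\sum_{k=2}^d\frac{V(y_k)}{\theta(y_k^2)}
\prod_{j\ne1,k}\frac{\theta(y_jy_1)\,\theta(y_j/y_1)}
{\theta(y_jy_k)\,\theta(y_j/y_k)} .
\end{equation}
\end{Theorem}

\begin{proof}
In Theorem~\ref{main} take $r=2d$ and
\[
a_j=e_j,\qquad b_j=q/e_j,\qquad z=1/e_1\cdots e_{2d},\qquad
P(x)=x^{d-1}(1-x^2)\,Q(x).
\]
Then $\Psi(x)=x^{d-1}V(x)$ and $B=q^{2d}z^2$. The exponents of $P$
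satisfy $|l-d|\le L+1$, so $zq^l=wq^{1+l-d}$ and $B/zq^l=wq^{1+d-l}$ both
have modulus less than $1$.

Let $X=\{x_1,\dots,x_{2d}\}$ consist of the points $y_k^{\pm1}$, and let
$x_0$ be generic. (The conditions for being well-defined are the same at
$1/y_k$ as at $y_k$.) Then $\lambda=1/x_0$. The term $k=0$ of
\eqref{sym} vanishes, and in the other terms $\theta(\lambda x_k)$
cancels $\theta(x_k/x_0)$. Thus
\[
\sum_{x\in X}\frac{\Psi(x)}{D(x)}=0,\qquad\text{where}\quad
D(x)=\prod_{x'\in X\setminus\{x\}}\theta(x/x').
\]

The terms for $x$ and $1/x$ are equal. Indeed, $P(1/x)=-x^{-2d}P(x)$, and
$t_{-n}(1/x)=q^{2dn}t_n(x)$ by \eqref{poch}, so replacing $n$ by $-n$
gives $\Psi(1/x)=-x^{-2d}\Psi(x)$. On the other hand, $X$ is closed under
inversion and its elements have product $1$, so \eqref{theta} gives
\[
D(1/x)=\prod_{x'\ne x}\theta(x'/x)=D(x)\prod_{x'\ne x}\frac{-x'}x
=-x^{-2d}D(x).
\]
Hence $\sum_{k=1}^d\Psi(y_k)/D(y_k)=0$. Using
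$y_j\theta(y_k/y_j)=-y_k\theta(y_j/y_k)$ and dividing by
$(-1)^{d-1}y_1\cdots y_d$, we can write this as
\[
\sum_{k=1}^d\frac{V(y_k)}
{y_k\,\theta(y_k^2)\prod_{j\ne k}\theta(y_jy_k)\,\theta(y_j/y_k)}=0 .
\]
Solving for the first term, with the same rule, gives \eqref{wpsym}.
\end{proof}

Now take $d=r-1$ and
\begin{equation}\label{subst}
(e_1,\dots,e_{2d})=(b_3,\dots,b_{2r})/\sqrt a,\qquad
(y_1,\dots,y_d)=(a,a_3,\dots,a_r)/\sqrt a .
\end{equation}
At a point $x=u/\sqrt a$ we have
\[
\frac{V(x)}{\theta(x^2)}
=\frac{\prod_{j=3}^{2r}(uq/b_j,aq/ub_j)_\infty}{(u^2q/a,aq/u^2)_\infty}
\sum_{n=-\infty}^\infty\frac{1-x^2q^{2n}}{1-x^2}\,Q(xq^n)\,w^n
\prod_{j=3}^{2r}\frac{(ub_j/a)_n}{(uq/b_j)_n},
\]
and $(1-x^2q^{2n})/(1-x^2)=(qx,-qx)_n/(x,-x)_n$. So \eqref{wpsym} with
$Q=1$ is \eqref{vwp}.

If $a_k=b_k$ for $3\le k\le r$, each series on the right of \eqref{vwp}
has a lower parameter $q$ and becomes a $_{2r}\phi_{2r-1}$. This is
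\cite[Eq.~(6.1)]{sch}. Its cases $r=4$ and $r=5$ are M.~Jackson's
$_8\psi_8$ transformation and the $_{10}\psi_{10}$ transformation
\cite[Eqs.~(4.1) and (5.1)]{sch}.

The well-poised transformation is also a special case. In \eqref{vwp}
replace $r$ by $r+2$, lower the indices of the $a_k$ and $b_j$ by two,
and let the last two $b_j$ be $\pm\sqrt a$. In each series they cancel
the first two pairs of parameters. In the coefficient we use
\[
\frac{(qx,-qx,q/x,-q/x)_\infty}{(qx^2,q/x^2)_\infty}
=\frac{\theta(x)\,\theta(-x)}{\theta(x^2)}
\]
at $x=a_1/\sqrt a$ and at $x=\sqrt a$. With
$v=-a^rq^r/b_1\cdots b_{2r}$ and $|v|<1$, the result is
\cite[Eq.~(6.11)]{sch}:
\begin{equation}\label{wpt}
{}_{2r}\psi_{2r}\!\left[\begin{matrix}b_1,\dots,b_{2r}\\
\frac{aq}{b_1},\dots,\frac{aq}{b_{2r}}\end{matrix};q,v\right]
=\Delta'\;{}_{2r}\psi_{2r}\!\left[\begin{matrix}
\frac{a_1b_1}a,\dots,\frac{a_1b_{2r}}a\\[2pt]
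\frac{a_1q}{b_1},\dots,\frac{a_1q}{b_{2r}}\end{matrix};q,v\right]
+\idem(a_1;a_2,\dots,a_r),
\end{equation}
where
\[
\Delta'=\frac{\theta(a)\,\theta(a_1/\sqrt a)\,\theta(-a_1/\sqrt a)}
{\theta(a_1^2/a)\,\theta(\sqrt a)\,\theta(-\sqrt a)}
\prod_{j=2}^r\frac{\theta(a_j)\,\theta(a_j/a)}
{\theta(a_1a_j/a)\,\theta(a_j/a_1)}
\prod_{j=1}^{2r}\frac{(a_1q/b_j,aq/a_1b_j)_\infty}{(aq/b_j,q/b_j)_\infty}.
\]

\section{Transformations of Chu--Gasper--Karlsson--Minton-type}\label{seckm}

Schlosser \cite[Props.~8.1, 8.4 and 8.5]{sch} extended Slater's formulae
to series with extra pairs of parameters whose quotients are integer
powers of $q$. Such pairs amount to a polynomial weight, so we need only
choose $P$ and $Q$. Let $m_1,\dots,m_s$ be nonnegative integers with sum
$|m|$. Braces denote a list of $s$ parameters, indexed by
$i=1,\dots,s$.

\begin{Proposition}[The general case]\label{km1}
For $|Bq^{-|m|}|<|z|<1$,
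\begin{multline}\label{km1gl}
{}_{r+s}\psi_{r+s}\!\left[\begin{matrix}a_1,\dots,a_r,\{h_iq^{m_i}\}\\
b_1,\dots,b_r,\{h_i\}\end{matrix};q,z\right]
=\Gamma\prod_{i=1}^s\frac{(h_iq/c_1)_{m_i}}{(h_i)_{m_i}}\\
\times{}_{r+s}\psi_{r+s}\!\left[\begin{matrix}
a_1q/c_1,\dots,a_rq/c_1,\{h_iq^{1+m_i}/c_1\}\\
b_1q/c_1,\dots,b_rq/c_1,\{h_iq/c_1\}\end{matrix};q,z\right]
+\idem(c_1;c_2,\dots,c_r).
\end{multline}
\end{Proposition}

\begin{proof}
In \eqref{weighted} take $P(x)=\prod_i(h_ix)_{m_i}$, whose exponents lie
between $0$ and $|m|$. By \eqref{poch},
$P(xq^n)=P(x)\prod_i(h_ixq^{m_i})_n/(h_ix)_n$. Divide by $P(1)$.
\end{proof}

\begin{Proposition}[The well-poised cases]\label{km2}
Let
\[
H(u)=\prod_{i=1}^s\frac{(uq/h_i,aq/uh_i)_{m_i}}{(aq/h_i,q/h_i)_{m_i}}.
\]
If $|wq^{-|m|}|<1$, then
\begin{multline}\label{km2gl}
{}_{2r+2s}\psi_{2r+2s}\!\left[\begin{matrix}
q\sqrt a,-q\sqrt a,b_3,\dots,b_{2r},\{h_i\},\{\frac{aq^{1+m_i}}{h_i}\}\\
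\sqrt a,-\sqrt a,\frac{aq}{b_3},\dots,\frac{aq}{b_{2r}},
\{\frac{aq}{h_i}\},\{h_iq^{-m_i}\}\end{matrix};q,wq^{-|m|}\right]
=\Delta\,H(a_3)\\
\times{}_{2r+2s}\psi_{2r+2s}\!\left[\begin{matrix}
\frac{qa_3}{\sqrt a},-\frac{qa_3}{\sqrt a},\frac{a_3b_3}a,\dots,
\frac{a_3b_{2r}}a,\{\frac{a_3h_i}a\},\{\frac{a_3q^{1+m_i}}{h_i}\}\\[2pt]
\frac{a_3}{\sqrt a},-\frac{a_3}{\sqrt a},\frac{a_3q}{b_3},\dots,
\frac{a_3q}{b_{2r}},\{\frac{a_3q}{h_i}\},\{\frac{a_3h_iq^{-m_i}}a\}
\end{matrix};q,wq^{-|m|}\right]\\
+\idem(a_3;a_4,\dots,a_r).
\end{multline}
If $|vq^{-|m|}|<1$, then
\begin{multline}\label{km3gl}
{}_{2r+2s}\psi_{2r+2s}\!\left[\begin{matrix}
b_1,\dots,b_{2r},\{h_i\},\{\frac{aq^{1+m_i}}{h_i}\}\\
\frac{aq}{b_1},\dots,\frac{aq}{b_{2r}},
\{\frac{aq}{h_i}\},\{h_iq^{-m_i}\}\end{matrix};q,vq^{-|m|}\right]\\
=\Delta'H(a_1)\;{}_{2r+2s}\psi_{2r+2s}\!\left[\begin{matrix}
\frac{a_1b_1}a,\dots,\frac{a_1b_{2r}}a,
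\{\frac{a_1h_i}a\},\{\frac{a_1q^{1+m_i}}{h_i}\}\\[2pt]
\frac{a_1q}{b_1},\dots,\frac{a_1q}{b_{2r}},
\{\frac{a_1q}{h_i}\},\{\frac{a_1h_iq^{-m_i}}a\}
\end{matrix};q,vq^{-|m|}\right]\\
+\idem(a_1;a_2,\dots,a_r).
\end{multline}
\end{Proposition}

\begin{proof}
Use Theorem~\ref{wp} with the parameters \eqref{subst}, with $L=|m|$, and
with $Q(x)=\prod_i(q\sqrt a\,x/h_i,\,q\sqrt a/h_ix)_{m_i}$. At
$x=u/\sqrt a$, \eqref{poch} gives
\[
\frac{Q(xq^n)}{Q(\sqrt a)}=H(u)\,q^{-|m|n}\prod_{i=1}^s
\frac{(uh_i/a,\,uq^{1+m_i}/h_i)_n}{(uq/h_i,\,uh_iq^{-m_i}/a)_n}.
\]
Since $H(a)=1$, dividing \eqref{wpsym} by $Q(\sqrt a)$ yields
\eqref{km2gl}. The substitution that turned \eqref{vwp} into \eqref{wpt}
turns \eqref{km2gl} into \eqref{km3gl}.
\end{proof}

In \cite[Prop.~8.5]{sch} the factor $(aq)_\infty$ of $\Delta$ is printed
as $(a)_\infty$. The case $a_3=a$ shows that this is a misprint.

We close with the proviso in \cite{sch} that termination of the series
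may replace the convergence condition. For \eqref{slater}, \eqref{vwp},
\eqref{wpt}, \eqref{km1gl} and \eqref{km3gl} it adds only trivial cases.
Suppose first that the points $x_k$, respectively $y_k^{\pm1}$, are
pairwise incongruent. Then each parameter can terminate only one end of
one of the series.
\begin{itemize}
\item In \eqref{slater} and \eqref{km1gl} there are $r+1$ series, but
only $r$ parameters $a_j$ and $r$ parameters $b_j$. So some series is
infinite to the right and some series is infinite to the left. Their
convergence forces the stated inequalities.
\item In \eqref{wpt} and \eqref{km3gl} the $2r$ parameters $b_j$ cannot
terminate all $2r+2$ ends, with the same consequence.
\item In \eqref{vwp} all ends terminate only if the $e_j$ can be matched
with the points $x\in X$ so that $e_jx\in\{1,q^{-1},\dots\}$. But then
$|w|\le|q|^{d-1}<1$ already.
\end{itemize}
If instead two of the points are congruent, at most one coefficient on
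the right is nonzero, and the identity is just a shift or a reversal of
the summation index.

For \eqref{km2gl} the proviso is not valid. Take $r=3$, $s=m_1=1$ and
$(b_3,\dots,b_6)=(1,a,a_3,a/a_3)$, so that $wq^{-|m|}=1$. Both series
reduce to the single term $1$, and $\Delta=1$, whereas $H(a_3)\ne1$ in
general. The inequality in Proposition~\ref{km2} is thus needed even
when the series terminate.

\end{document}
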